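\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{question}{Question}
\def\1{{\bf 1}}
\def\R{{\mathbb R}}
\def\N{{\mathcal N}}
\def\CC{{\mathcal C}}
\def\e{{\rm e}}
\def\Id{{\rm Id}}
\def\Ai{{\rm Ai}}
\def\Pf{\operatorname{Pf}}
\def\tr{\operatorname{Tr}}
\def\sgn{\operatorname{sgn}}
\def\diag{\operatorname{diag}}
\def\wh{\widehat}
\def\ab{{(\vec a,\vec b)}}
\def\QED{{\bf Q.E.D.}\par\medskip}

\title{Darboux transformations and Pfaffian point processes:\\ the Airy process with a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
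\begin{document}
\maketitle

\begin{abstract}
Bertola and Cafasso showed that adding wanderers to the Airy process multiplies its gap probabilities by a finite determinant built from a Riemann--Hilbert problem. We extend this to the Airy process in a half--space, a Pfaffian process which reduces to theirs far from the wall. The wall is itself a Schlesinger transformation: the square of a half--space gap probability is a full--space gap probability on the reflected set of times, multiplied by a finite minor. Two arbitrary finite sets of parameters then contribute a finite Pfaffian. The formulas hold for any number of positive times and contain no undetermined constant. They yield a Painlev\'e--type formula for the GSE--GOE--GUE crossover distributions, for every boundary parameter and every positive distance from the wall.
\end{abstract}

\tableofcontents

\section{Introduction}

In last--passage percolation on a quadrant, the limiting fluctuations are described by the Airy process. Finitely many defective rows and columns deform it by two sets of parameters $\vec a,\vec b$, called wanderers \cite{BBP,BP}. They enter the kernel through the rational function
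\begin{equation}\label{C}
C(z):=\frac{\prod_i(z-b_i)}{\prod_j(z-a_j)}.
\end{equation}
For one time and one set of parameters, Baik \cite{Baik} wrote the deformed distribution as the Tracy--Widom distribution times a finite determinant of Painlev\'e II data. Bertola and Cafasso \cite{BC} identified that determinant with the characteristic determinant of a Schlesinger transformation, and so extended the formula to two sets of parameters and several times.

These determinantal processes are limits of a larger family. In a half--quadrant the limit process depends also on the distance $t$ from the diagonal (the wall) and on a boundary parameter $\varpi$, and it is Pfaffian \cite{SI,BBCS,DY}. For $\varpi=0$ and $\varpi=\infty$ one finds the orthogonal--unitary and symplectic--unitary transitions of \cite{FNH}. As $t\to\infty$ the wall disappears.

To our knowledge, the Painlev\'e--type formulas available for this family concern only $t=\infty$ and $t=0$. At $t=0$ there are the GOE and GSE formulas of Tracy and Widom \cite{TW96}, their interpolation by Baik and Rains \cite{BR}, and the stationary case \cite{BKLD}. Work on two external sources at the wall has also been announced in seminars by Cafasso, Occelli, Ofner and Walsh. Fredholm Pfaffians have been related to Riemann--Hilbert problems for one--time kernels of GOE or GSE type in \cite{Kr,BJ}, and for orthogonal loop groups in \cite{BDH}. The lack of a Painlev\'e--type expression for the half--space Airy line ensembles is pointed out in \cite[Sec.~1.3]{DY}.

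Our approach starts from a Riemann--Hilbert problem (RHP)
\begin{equation}\label{RHP}
\Gamma_+(z)=\Gamma_-(z)M(z),\quad z\in\Sigma;\qquad \Gamma(z)=\1+\Gamma_1z^{-1}+\mathcal O(z^{-2}),\quad z\to\infty,
\end{equation}
with tau function $\tau[M]$. The main theorem of \cite{BC} computes the effect on $\tau$ of the conjugation $M\mapsto D^{-1}MD$ by a diagonal rational matrix. A Fredholm Pfaffian is the square root of a determinant, which leads to the following problem.

\begin{question}\label{Q}
Are the half--space gap probabilities square roots of tau functions? If so, how are these square roots related to the full--space ones, and how do they change when wanderers are added?
\end{question}

The answer, Theorem \ref{main}, has the form
\begin{equation}\label{answer}
\big(F^\emptyset\big)^2=F_{\Ai}\,\det y'',\qquad F^\ab=F^\emptyset\,\frac{\Pf S}{\Pf S^\circ}.
\end{equation}
Here $F^\ab$ is the half--space Fredholm Pfaffian at times $0<t_1<\dots<t_k$, and $F^\emptyset$ is the same without parameters. The factor $F_\Ai$ is the gap probability of the ordinary Airy process at the $2k$ times $\pm t_i$. The finite matrices $y''$ and $S$ are explicit in terms of the solution of the RHP for $F_\Ai$, and $S^\circ$ is elementary. Thus the wall requires no new transcendent.

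A one--time ancestor of the first identity is the description of $F_{GOE}^2$ by a determinantal process \cite{FR}. The shape of the second is the one suggested by the Fay identities for Pfaff tau functions \cite{ASvM}. Neither fact is used below. The material is arranged in three parts.
\begin{enumerate}
\item Section \ref{gen} introduces the characteristic Pfaffian of a RHP with a reflection symmetry and states the general result, Theorem \ref{thPf}.
\item Section \ref{app} answers Question \ref{Q}, recovers the full--space process with wanderers as a limit, and reduces the one--time distributions to ordinary differential equations (Theorem \ref{thPain}).
\item Appendix \ref{A} collects facts on Fredholm determinants, and Appendix \ref{B} proves the theorems of Section \ref{gen}.
\end{enumerate}

\section{Symmetric Riemann--Hilbert problems and Darboux transformations}\label{gen}

We write $[dz]:=dz/2\pi i$. Contours are oriented upwards, with the $+$ side on the left. Let $\Sigma$ be a finite union of piecewise smooth Lipschitz graphs over the imaginary axis, at positive distance from one another. We call a jump $M=\1-\N$ \emph{admissible} if, on each component of $\Sigma$:
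\begin{itemize}
\item $\N$ is analytic in a neighbourhood of fixed width, where it decays faster than any power;
\item no index labels both a nonzero row and a nonzero column of $\N$.
\end{itemize}
With $\Sigma(w)$ the component containing $w$, set
\begin{equation}\label{tau}
\tau[M]:=\det(\Id-\N\CC),\qquad (\CC f)(w):=\int_{\Sigma\setminus\Sigma(w)}\frac{f(z)}{z-w}\,[dz].
\end{equation}
If $\tau[M]\ne0$, then \eqref{RHP} has a unique solution (Appendix \ref{A}), and we put
\[
\mathcal G(\zeta,\eta):=\frac{\Gamma^{-1}(\zeta)\Gamma(\eta)}{\eta-\zeta}.
\]

Let $D=\diag(D_\alpha)$ be rational, with no finite zero or pole on $\Sigma$. To a zero or pole of $D_\alpha$ of order $m$ we attach $m$ linear functionals, its \emph{jets}. At a finite point $p$ they extract the coefficients of $(z-p)^l$, $0\le l<m$. At infinity they extract the coefficients of $z^{-l}$, $1\le l\le m$, in the expansion along the real axis.

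\begin{definition}[cf. \cite{JM,BC}]\label{defG}
The {\bf characteristic matrix} has entries
\[
G_{(\alpha,\lambda),(\beta,\lambda')}:=\lambda_\zeta\lambda'_\eta\,\mathcal G_{\alpha\beta}(\zeta,\eta),
\]
where $\lambda$ runs over the jets at the zeroes of $D_\alpha$ and $\lambda'$ over the jets at the poles of $D_\beta$. We write $G^\circ$ for the same matrix computed with $\Gamma=\1$.
\end{definition}

The order of the two functionals does not matter. Indeed $\mathcal G-\1/(\eta-\zeta)$ is regular by \eqref{res} below, and one entry of $D$ never has a zero and a pole at the same point.

\begin{theorem}\label{thdet}
Let $M$ be admissible with $\tau[M]\neq0$. Then $\det G^\circ\ne0$ and
\[
\tau[D^{-1}MD]=\tau[M]\,\frac{\det G}{\det G^\circ}.
\]
\end{theorem}

For admissible jumps, this is the integrated form of \cite[Thm.~2.2]{BC}. We prove it directly because we need the constant of integration.

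Now let the indices be $0$ and pairs $\alpha\neq\bar\alpha$, and fix constants $\Omega_\alpha=-\Omega_{\bar\alpha}\neq0$. With $E_{\alpha\beta}$ the matrix units, set
\[
\Theta(z):=zE_{00}+\sum_{\alpha\ne0}\Omega_\alpha E_{\alpha\bar\alpha},\qquad\text{so that}\quad \Theta(-z)^t=-\Theta(z).
\]
We call the pair $(M,D)$ \emph{symmetric} if $\Sigma=-\Sigma$ and
\begin{equation}\label{sym}
M(z)\Theta(z)=\Theta(z)M(-z)^t,\qquad D_0=1,\qquad D_\alpha(z)D_{\bar\alpha}(-z)=1 .
\end{equation}

\begin{definition}\label{defS}
For a symmetric pair put $\Theta_\Gamma(z):=\Theta(z)+\Gamma_1E_{00}-E_{00}\Gamma_1^t$ and
\[
S_{(\alpha,\lambda),(\beta,\lambda')}:=\lambda_\zeta\lambda'_\eta\,
\frac{\Big(\Gamma^{-1}(\zeta)\,\Theta_\Gamma\big(\frac{\zeta-\eta}2\big)\,\Gamma^{-1}(\eta)^t\Big)_{\alpha\beta}}{\zeta+\eta},
\]
where $\lambda$ and $\lambda'$ run over the jets at the zeroes of $D_\alpha$ and of $D_\beta$. We call $\Pf S$ the {\bf characteristic Pfaffian}, and write $S^\circ$ for the matrix computed with $\Gamma=\1$.
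\end{definition}

\begin{theorem}\label{thPf}
Let $(M,D)$ be symmetric, with $M$ admissible and $\tau[M]\ne0$. Then:\\
{\bf [1]} $\Gamma(z)\Theta(z)\Gamma(-z)^t=\Theta_\Gamma(z)$.\\
{\bf [2]} $S$ is skew--symmetric of even size, and $S=G'+\frac12pp^t$, where
\[
G'_{(\alpha,\lambda),(\beta,\lambda')}:=\Omega_\beta\,\lambda_\zeta\lambda'_\eta\,\mathcal G_{\alpha\bar\beta}(\zeta,-\eta),\qquad p_{(\alpha,\lambda)}:=\lambda\big((\Gamma^{-1})_{\alpha0}\big).
\]
In particular $S$ is the skew--symmetric part of $G'$.\\
{\bf [3]} $\Pf S^\circ\neq0$ and
\[
\tau[D^{-1}MD]=\tau[M]\Big(\frac{\Pf S}{\Pf S^\circ}\Big)^2 .
\]
\end{theorem}

Both theorems are proved in Appendix \ref{B}.

\begin{example}
Take $M=1\oplus M'(z)\oplus M'(-z)^t$ and $D=1\oplus D'(z)\oplus D'(-z)^{-1}$, with $\Omega_\alpha=1$ on the middle block. Then $\Gamma$ is block diagonal and $S$ is block off--diagonal. Up to sign, $\Pf S$ is the characteristic determinant of $(M',D')$. The determinantal formula is thus the decoupled case of the Pfaffian one.
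\end{example}

\section{Applications to Pfaffian point processes}\label{app}

Fix times $0<t_1<\dots<t_k$ and real parameters with $a_j>0$ and $b_i<a_j$. Repetitions are allowed. With $C$ as in \eqref{C}, put $\Phi_i(z):=\e^{z^3/3-t_iz^2}C(z)$. Choose $c>0$ with $b_i<c<a_j$, and let
\[
\gamma_R:=c+\e^{\pm i\pi/3}\R_+,\qquad \gamma_L:=-\gamma_R .
\]
Let $\gamma$ be a contour in a closed substrip of $0<\Re w<c$ which leaves the $b_i$ on its left and, outside a compact set, is a vertical line with real part less than $t_1$. The half--space Airy kernel with two sets of parameters is
\begin{equation}\label{K}
\begin{aligned}
K_{11}(i,x;j,y)&:=\int_{\gamma_R}\![dz]\int_{\gamma_R}\![dw]\,\frac{z-w}{2zw(z+w)}\,\Phi_i(z)\Phi_j(w)\,\e^{-xz-yw},\\
K_{12}(i,x;j,y)&:=\int_{\gamma_R}\![dz]\int_{\gamma}[dw]\,\frac{z+w}{2z(z-w)}\,\frac{\Phi_i(z)}{\Phi_j(w)}\,\e^{-xz+yw}
-1_{i<j}\int_{i\R}\![dz]\,\e^{(t_j-t_i)z^2-(x-y)z},\\
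K_{22}(i,x;j,y)&:=\int_{\gamma}[dz]\int_{\gamma}[dw]\,\frac{z-w}{2(z+w)}\,\frac{\e^{xz+yw}}{\Phi_i(z)\Phi_j(w)},
\end{aligned}
\end{equation}
with $K_{21}(i,x;j,y):=-K_{12}(j,y;i,x)$.

At time $t_i$ take a step function $\sigma_i(x)=\sum_{\mu(\alpha)=i}\kappa_\alpha1_{x>s_\alpha}$. Here $\alpha$ runs over $N$ endpoints in all, $\mu(\alpha)$ is the time label of $\alpha$, and $\kappa_\alpha\ne0$. We study
\begin{equation}\label{F}
F^\ab:=\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{i_1,\dots,i_n}\int_{\R^n}\Pf\big[K(i_l,x_l;i_m,x_m)\big]_{l,m=1}^n\prod_l\sigma_{i_l}(x_l)\,dx_l .
\end{equation}
Gap probabilities correspond to indicators of finite unions of intervals. We write $F^\emptyset$ when $C=1$.

To see that the series converges, choose $\max_\gamma\Re w<c_0<\dots<c_k<c$ and move the last contour in $K_{12}$ to $\Re z=c_i$. For $x,y$ bounded below,
\begin{equation}\label{bounds}
K_{11}=\mathcal O(\e^{-c_ix-c_jy}),\qquad K_{12}=\mathcal O(\e^{-c_ix+c_{j-1}y}),\qquad K_{22}=\mathcal O(\e^{c_{i-1}x+c_{j-1}y}).
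\end{equation}
By Hadamard's inequality, \eqref{F} converges absolutely. It is analytic in the $b_i$, in the $\kappa_\alpha$, and in a common translation of the endpoints.

If all $b_i<-c$, we may deform $\gamma$ into $\gamma_L$. This leaves $K_{12}$ unchanged. In $K_{22}$ it crosses the pole $z=-w$, so that
\begin{equation}\label{K22}
K_{22}=\int_{\gamma_L}\![dz]\int_{\gamma_L}\![dw]\,\frac{z-w}{2(z+w)}\,\frac{\e^{xz+yw}}{\Phi_i(z)\Phi_j(w)}
-\int_{i\R}\![dw]\,\frac{w\,\e^{-(x-y)w}}{\Phi_i(-w)\Phi_j(w)} .
\end{equation}

\begin{remark}\label{remDY}
For $C(z)=z+\varpi$, \eqref{K} is the crossover kernel of \cite{BBCS}, as written in \cite[Sec.~1.2]{DY}. By the main theorem of \cite{DY}, it is the correlation kernel of the points $\mathcal A^{\rm hs}_n(t_i)-t_i^2$ of the half--space Airy line ensemble.

To compare the formulas, translate the integration variables of \cite{DY} by the times and replace $x$ by $x+t_i^2$. After a conjugation, which also halves the $(1,1)$ entry and doubles the $(2,2)$ entry, the first two entries agree with \eqref{K}. For the last one take $\varpi>c$. Move the contours of their $I_{22}$ to $\gamma_L$, and that of the third term of their $R_{22}$ to $i\R$. The residues from $I_{22}$ cancel the first two terms of $R_{22}$, except for the residue of the first at $z=\varpi$. That one cancels the residue of the third at $w=-\varpi$, leaving \eqref{K22}. Both kernels are entire in $\varpi$, so they agree for all $\varpi$.

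A constant factor in $C$ does not affect \eqref{F}, so $F^\emptyset$ is the limit $\varpi\to+\infty$. For general $\vec a,\vec b$ we take \eqref{K} as a definition, on the model of \cite{BP}. We neither use nor claim a limit theorem for percolation with general defects.
\end{remark}

\paragraph{Outline of the argument.}
\begin{itemize}
\item A full--space determinant whose rational factor depends on time is a tau function (Lemma \ref{lemtau}).
\item The square of $F^\ab$ is such a determinant, on the reflected set of times (Proposition \ref{images}).
\item A Schlesinger transformation between $0$ and $\infty$ turns the Airy problem into the one for $F^\emptyset$, which is symmetric. A second one adds the wanderers (Theorem \ref{main}).
\end{itemize}

Extend the data by reflection. Let $\mu,\nu\in\{\pm1,\dots,\pm k\}$, $t_{-i}:=-t_i$ and $\sigma_{-i}:=\sigma_i$. Each endpoint $\alpha$ acquires an image $\bar\alpha$ with the same $s$ and $\kappa$, and with $\mu(\bar\alpha)=-\mu(\alpha)$. We call $\alpha$ positive or negative according to $\sgn\alpha:=\sgn\mu(\alpha)$.

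Let $C_\mu$ be rational functions without zeroes or poles on $\gamma_R\cup\gamma_L$, such that $C_\mu/C_\nu$ has no pole on $i\R$ when $\mu<\nu$. Put $\varphi_\mu(z):=\e^{z^3/3-t_\mu z^2}C_\mu(z)$ and
\begin{equation}\label{L}
\begin{gathered}
L_{\mu\nu}(x,y):=\int_{\gamma_R}\![dz]\int_{\gamma_L}\![dw]\,\frac{\varphi_\mu(z)}{\varphi_\nu(w)}\frac{\e^{-xz+yw}}{z-w}-H_{\mu\nu}(x,y),\\
H_{\mu\nu}(x,y):=1_{\mu<\nu}\int_{i\R}\![dz]\,\frac{\varphi_\mu(z)}{\varphi_\nu(z)}\e^{-(x-y)z}.
\end{gathered}
\end{equation}
Moving the last contour to $\Re z=\delta(\mu+\nu)/2$, with $\delta>0$ small, gives
\begin{equation}\label{Lbound}
L_{\mu\nu}(x,y)=\mathcal O\big(\e^{-\delta(\mu+\frac12)x+\delta(\nu-\frac12)y}\big).
\end{equation}
So the Fredholm series $\det(\Id-L\sigma)$ converges. When all $C_\mu=1$, $L$ is the extended Airy kernel for the points $\mathcal A_n(t_\mu)-t_\mu^2$, and we denote the determinant by $F_\Ai$.

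\begin{problem}\label{prob}
Let $e_\alpha(z):=\varphi_{\mu(\alpha)}(z)\e^{-s_\alpha z}$. Find the $(2N+1)\times(2N+1)$ solution of \eqref{RHP} with
\[
M=\begin{cases}
\1+\sum_\alpha\kappa_\alpha e_\alpha E_{\alpha0}&\text{on }\gamma_R,\\[2pt]
\1-\sum_\alpha e_\alpha^{-1}E_{0\alpha}&\text{on }\gamma_L,\\[2pt]
\1+\sum_{\mu(\alpha)<\mu(\beta)}\kappa_\alpha e_\alpha e_\beta^{-1}E_{\alpha\beta}&\text{on }i\R.
\end{cases}
\]
\end{problem}

For $C_\mu=1$ this is, up to conventions, the multi--time Airy problem of \cite{BC2,BC}.

To make it admissible we \emph{unfold} it. The terms on $i\R$ with $(\mu(\alpha),\mu(\beta))=(\mu,\nu)$ are moved to the line $\Re z=\delta(\mu+\nu)/2+\delta'$, where $\delta'$ is also small. If $\mu<\nu<\rho$, the line $(\mu,\nu)$ lies to the left of the line $(\nu,\rho)$. Hence the product of the new jumps, taken from right to left, has no cross terms and equals the old jump. The two solutions therefore coincide outside a thin strip and are obtained from each other by analytic continuation. By $\tau[M]$ we mean the tau function of the unfolded problem.

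\begin{lemma}\label{lemtau}
$\det(\Id-L\sigma)=\tau[M]$, for any such unfolding.
\end{lemma}
{\bf Proof.} Multiply all $\kappa_\alpha$ by $\xi$. Both sides are entire in $\xi$. For small $\xi$ their logarithms are $-\sum_n\frac1n\tr(L\sigma)^n$ and $-\sum_m\frac1m\tr(\N\CC)^m$. The second series converges because a constant diagonal conjugation makes $\N=\mathcal O(|\xi|^{1/2})$.

Insert \eqref{L} into $\tr(L\sigma)^n$, using the unfolded lines. Each variable $x$ appears with a contour variable $w$ from the preceding kernel and a contour variable $z$ from the following one, and $\Re(z-w)\ge\delta$. Its integral is
\[
\frac{\varphi_\mu(z)}{\varphi_\mu(w)}\int_\R\sigma_\mu(x)\e^{-x(z-w)}dx=\sum_{\mu(\alpha)=\mu}\frac1{e_\alpha(w)}\,\frac1{z-w}\,\kappa_\alpha e_\alpha(z).
\]
Now expand $\tr(\N\CC)^m$ as a sum over cyclic words in the matrix indices. The terms just obtained, signs included, are those of the words which contain $n$ nonzero indices and begin with one of them. By cyclic invariance they make up the fraction $n/m$ of the sum over all words of length $m$ with $n$ nonzero indices. Hence the two series agree. \QED

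\begin{proposition}[Method of images]\label{images}
Let all $b_i<-c$, and choose
\begin{equation}\label{choice}
C_i(z)=\frac{C(z)}z,\qquad C_{-i}(z)=\frac1{C(-z)},\qquad i=1,\dots,k.
\end{equation}
Then $\big(F^\ab\big)^2=\det(\Id-L\sigma)$.
\end{proposition}
{\bf Proof.} We have $\varphi_i=\Phi_i(z)/z$ and $\varphi_{-i}=1/\Phi_i(-z)$, so that
\begin{equation}\label{refl}
\varphi_\nu(z)\,\varphi_{-\nu}(-z)=\frac{\sgn\nu}{z}.
\end{equation}
Label the first component of $K$ at time $t_i$ by $i$, and the second by $-i$. Use \eqref{K22}, and change the sign of every variable on $\gamma_L$. The four entries of $K$ then take the single form
\[
K^{\mu\nu}(x,y)=\int_{\gamma_R}\![dz]\int_{\gamma_R}\![dw]\,\frac{z-w}{2(z+w)}\varphi_\mu(z)\varphi_\nu(w)\e^{-xz-yw}+\sgn(\nu)H_{\mu,-\nu}(x,y).
\]
The same change of variable in \eqref{L}, together with \eqref{refl}, gives
\[
\sgn(\nu)L_{\mu,-\nu}(x,y)=\int_{\gamma_R}\![dz]\int_{\gamma_R}\![dw]\,\frac{w}{z+w}\varphi_\mu(z)\varphi_\nu(w)\e^{-xz-yw}-\sgn(\nu)H_{\mu,-\nu}(x,y).
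\]
The sum of these two expressions is $\frac12v_\mu(x)v_\nu(y)$, where $v_\mu(x):=\int_{\gamma_R}\varphi_\mu(z)\e^{-xz}[dz]$. With the symplectic matrix $J_{\mu\nu}:=-\sgn(\nu)\delta_{\mu,-\nu}$, this reads
\[
K=LJ+\tfrac12vv^t .
\]

Replace the measures $\sigma_i(x)dx$ by finitely supported ones, and absorb square roots of the masses into $K$, $L$ and $v$. Then \eqref{F} becomes $\Pf(J-K)$. The adjugate of a skew--symmetric matrix $Z$ of even size is skew--symmetric, whence
\begin{equation}\label{rankone}
\det(Z+\xi\,vv^t)=\det Z\qquad\text{for all }\xi,\ v .
\end{equation}
Thus $\Pf(J-K)^2=\det(J-LJ)=\det(\Id-L)$. Finally, let these measures be Riemann sums for $\sigma_i(x)dx$. The kernels are continuous, and \eqref{bounds}, \eqref{Lbound} and Hadamard's inequality allow us to pass to the limit in both series. \QED

Let $\Gamma$ now solve Problem \ref{prob} with all $C_\mu=1$. Split the indices into two groups: first $0$ and the negative ones, then the positive ones. Let $y=(y',y'')$ be the block of positive rows of $\Gamma^{-1}(0)$, so that $y''$ is $N\times N$. Across $i\R$ these rows are multiplied on the left by a unipotent matrix. Hence $\det y''$ and
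\[
X:=(y'')^{-1}y'
\]
do not depend on the side from which $0$ is approached. Let $B$ be the upper right block of $\Gamma_1$. When $\det y''\ne0$, define
\begin{equation}\label{hat}
\wh\Gamma^{-1}(z):=\begin{bmatrix}\1&0\\0&z^{-1}\1\end{bmatrix}\Gamma^{-1}(z)\begin{bmatrix}\1&B\\-X&z\1-XB\end{bmatrix}.
\end{equation}

\begin{theorem}\label{main}
Assume $F_\Ai\ne0$.\\
{\bf [1]} We have $\big(F^\emptyset\big)^2=F_\Ai\det y''$.\\
{\bf [2]} Assume also $F^\emptyset\ne0$. Let $b_i<0<a_j$, and take $c$ smaller than all $a_j$ and $|b_i|$. Then
\begin{equation}\label{PfBaik}
F^\ab=F^\emptyset\,\frac{\Pf S}{\Pf S^\circ}.
\end{equation}
Here $S$ is the matrix of Definition \ref{defS} for $\wh\Gamma$, with $\Omega_\alpha=-\kappa_\alpha\sgn\alpha$ and
\[
D_\alpha(z)=\frac1{C(z)},\qquad D_{\bar\alpha}(z)=C(-z)\qquad(\alpha\text{ positive}).
\]
{\bf [3]} Formula \eqref{PfBaik} extends to all $b_i<\min_j a_j$ as an identity of meromorphic functions, the rows of $\wh\Gamma^{-1}$ being continued analytically from the right of $\gamma_R$.
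\end{theorem}
{\bf Proof.} {\bf [1]} For $C=1$, the choice \eqref{choice} gives the jump $\wh M=W^{-1}MW$, where $M$ is the Airy jump and $W=\diag(\1,z\1)$. By Lemma \ref{lemtau} and Proposition \ref{images}, $\tau[M]=F_\Ai$ and $\tau[\wh M]=(F^\emptyset)^2$. Unfold so that all the lines lie to the right of $0$, and apply Theorem \ref{thdet} to $W$. Each nontrivial entry of $W$ has a simple zero at $0$ and a simple pole at $\infty$. The coefficient of $\eta^{-1}$ in $\mathcal G(0,\eta)$ is $\Gamma^{-1}(0)$, so $G=y''$ and $G^\circ=\1$.

{\bf [2]} We first check that $\wh\Gamma$ solves the problem with jump $\wh M$. Its jumps are correct and its determinant is $1$. It is bounded at $0$ because $y$ annihilates the last factor of \eqref{hat} at $z=0$. The choice of $B$ makes it tend to $\1$ at infinity.

Next unfold with $\delta'=0$, so that $\Sigma=-\Sigma$, and write $\wh M=\1-\N$. By \eqref{refl}, $e_\alpha(z)e_{\bar\alpha}(-z)=z^{-1}\sgn\alpha$. Using this we compare $\N(z)\Theta(z)$ with $\Theta(z)\N(-z)^t$.
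\begin{itemize}
\item On $\gamma_R$ the only nonzero entries of either are at $(\alpha,0)$, and both equal $-\kappa_\alpha ze_\alpha(z)$.
\item On the line $(\mu(\alpha),-\mu(\beta))$, both have $(\alpha,\beta)$ entry $-\kappa_\alpha\kappa_\beta\sgn(\beta)\,e_\alpha/e_{\bar\beta}$.
\item On $\gamma_L$ the equality follows from the one on $\gamma_R$ by transposition and $z\mapsto-z$.
\end{itemize}
So $(\wh M,D)$ is symmetric. The jump $D^{-1}\wh MD$ is the one attached to \eqref{choice}. Theorem \ref{thPf}, Lemma \ref{lemtau} and Proposition \ref{images} now show that the two sides of \eqref{PfBaik} have the same square.

To fix the sign, multiply all $\kappa_\alpha$ by $\xi$. The resulting factor $\xi$ in $\Omega$ cancels from $\Pf S/\Pf S^\circ$. Since $S$ is the skew--symmetric part of $G'$, this ratio is meromorphic in $\xi$ by \eqref{res}. At $\xi=0$ only row $0$ of $\N$ survives, so $G=G^\circ$ and the ratio is $1$. The same is true of $F^\ab/F^\emptyset$. Hence the two meromorphic functions coincide.

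{\bf [3]} The points $-b_i$ enter $S$ only through the negative rows of $\wh\Gamma^{-1}$. By \eqref{hat} these continue to entire functions, because the Airy jumps are entire. The left side of \eqref{PfBaik} is analytic in the $b_i$. \QED

\subsection{Two sets of parameters: a Pfaffian version of Baik's formula}

When the two sets have the same size and no repetitions, all jets are point evaluations.

\begin{corollary}\label{cor}
In Theorem \ref{main}{\bf [2]}, let $a_1,\dots,a_m$ be distinct and let $b_1,\dots,b_m$ be distinct. For each positive $\alpha$ in turn, list the pairs
\[
(\alpha,a_1),\ (\bar\alpha,-b_1),\ \dots,\ (\alpha,a_m),\ (\bar\alpha,-b_m).
\]
With $(\alpha,\zeta)$ and $(\beta,\eta)$ running over this list of $2Nm$ pairs,
\[
\frac{F^\ab}{F^\emptyset}=
\frac{\Pf\left[\dfrac{\big(\wh\Gamma^{-1}(\zeta)\,\Theta_{\wh\Gamma}(\frac{\zeta-\eta}2)\,\wh\Gamma^{-1}(\eta)^t\big)_{\alpha\beta}}{\zeta+\eta}\right]}
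{\prod_{\alpha\ {\rm positive}}\kappa_\alpha^m\ \Big(\det\Big[\dfrac1{b_j-a_i}\Big]_{i,j=1}^m\Big)^{N}} .
\]
\end{corollary}
{\bf Proof.} The matrix $S^\circ$ couples only $(\alpha,a_i)$ with $(\bar\alpha,-b_j)$, and this entry is $\kappa_\alpha/(b_j-a_i)$. In the chosen order its Pfaffian is the displayed denominator. \QED

The Airy determinants of \cite{BC} are limits of the Pfaffians computed here.

\begin{proposition}\label{far}
Let $t_i=T+t_i'$, $a_j=T+a_j'$, $b_i=T+b_i'$ and $s_\alpha=s_\alpha'-T^2-2Tt'_{\mu(\alpha)}$. As $T\to\infty$, $F^\ab$ tends to the Fredholm determinant of the extended Airy kernel with two sets of parameters \cite{BP}, taken at the primed data.
\end{proposition}
{\bf Proof.} In \eqref{K} put $z=T+z'$, $w=T+w'$ and $x=x'-T^2-2Tt_i'$, keeping the contours fixed in the primed variables. Up to a conjugation, $\Phi_i(z)\e^{-xz}$ becomes the same expression in the primed data. The rational prefactors in $K_{11}$ and $K_{22}$ tend to $0$, and the one in $K_{12}$ tends to $1/(z'-w')$. The bounds \eqref{bounds} hold in the primed variables uniformly in $T$. So each Pfaffian in \eqref{F} tends to the determinant of the limit of $K_{12}$, and the limit may be taken termwise. \QED

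\subsection{The crossover distributions: a Painlev\'e--type formula}

Take one time $t>0$ and $\sigma=1_{x>s}$. By Remark \ref{remDY}, for $C=z+\varpi$ the Pfaffian \eqref{F} is
\[
F_\varpi(s):=\mathbb P\big(\mathcal A_1^{\rm hs}(t)\le s+t^2\big),
\]
the crossover distribution of \cite{BBCS}. We put $F_\infty:=F^\emptyset$. With primes now denoting $s$--derivatives, consider the system
\begin{equation}\label{sys}
\begin{aligned}
q_+''+2tq_+'&=(s+4q_+q_-)q_+-4t\,r_+q_-,&\qquad r_+&:=\int_s^\infty q_+^2\,dx,\\
q_-''-2tq_-'&=(s+4q_+q_-)q_-+4t\,r_-q_+,&\qquad r_-&:=\int_s^\infty q_-^2\,dx-\frac1{\sqrt{8\pi t}},
\end{aligned}
\end{equation}
with the boundary condition
\begin{equation}\label{bc}
q_\pm(s)\sim\Ai_\pm(s):=\e^{\mp(ts+2t^3/3)}\Ai(s+t^2),\qquad s\to+\infty .
\end{equation}
Define $\mathcal E(s):=\exp\big(-\int_s^\infty(x-s)q_+q_-\,dx\big)$, and let $Y(s)$ solve
\begin{equation}\label{Y}
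Y'=-\begin{bmatrix}0&q_-\\ \frac12q_+&0\end{bmatrix}Y,\qquad Y(+\infty)=\begin{bmatrix}1&-1\\0&1\end{bmatrix}.
\end{equation}
Finally, let the row vector $h(z)=(h_0,h_-,h_+)$ solve
\begin{equation}\label{h}
\partial_zh=(z^2+2tz-s)h-hA(z),\qquad h(0)=\big(-Y_{12}Y_{22},\ Y_{22}^2,\ \tfrac12Y_{12}^2\big),
\end{equation}
where
\begin{equation}\label{Alax}
A(z):=\begin{bmatrix}
2q_+q_-&(z+2t)q_++q_+'&(z-2t)q_-+q_-'\\
(z+2t)q_--q_-'&z^2+2tz-s-q_+q_-&-q_-^2-4tr_-\\
(z-2t)q_+-q_+'&-q_+^2+4tr_+&z^2-2tz-s-q_+q_-
\end{bmatrix}.
\end{equation}

\begin{theorem}\label{thPain}
{\bf [1]} The problem \eqref{sys}, \eqref{bc} has a unique solution, which exists for all real $s$. The two--time distribution $F_\Ai$ of the Airy process equals $\mathcal E^2$.\\
{\bf [2]} For all real $\varpi$ and $s$,
\begin{equation}\label{cross}
F_\varpi(s)=\mathcal E(s)\,\big(Y_{11}\,h_-(\varpi)+Y_{21}\,h_0(\varpi)\big).
\end{equation}
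Moreover $F_\infty=\mathcal E\,Y_{11}$ and $F_0=\mathcal E\,Y_{22}$.
\end{theorem}

Part {\bf [1]} concerns the full--space process, for which systems of this kind go back to \cite{TW03}. We derive it in the normalization needed for {\bf [2]}.

\medskip\noindent
{\bf Proof.} The Airy process is a limit of last--passage times \cite{Joh}, which are increasing functions of independent weights. Harris' inequality therefore gives $F_\Ai\ge F_{GUE}(s+t^2)^2>0$. So the $3\times3$ solution $\Gamma$ of Problem \ref{prob} exists and is analytic in $s\in\R$. We order its indices as $(0,-,+)$, with $e_\pm=\e^{z^3/3\mp tz^2-sz}$.

\emph{The Lax pair.} The jump satisfies the first relation in \eqref{sym} with $\Theta$ replaced by the constant matrix $\Theta^\circ=E_{00}-E_{-+}-E_{+-}$. As in Theorem \ref{thPf}{\bf [1]}, $\Gamma(z)\Theta^\circ\Gamma(-z)^t=\Theta^\circ$. We may therefore put
\[
q_\pm:=-(\Gamma_1)_{\pm,0}=(\Gamma_1)_{0,\mp},\qquad r_\pm:=(\Gamma_1)_{\pm,\mp},
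\]
and, with $P=\diag(0,1,1)$ and $\vartheta=\diag(0,-t,t)$,
\[
Q:=[\Gamma_1,P]=\begin{bmatrix}0&q_+&q_-\\q_-&0&0\\q_+&0&0\end{bmatrix}.
\]
The matrix $\Psi=\Gamma\diag(1,e_-,e_+)$ has constant jumps. By Liouville's theorem $\partial_s\Psi=-(zP+Q)\Psi$, that is,
\begin{equation}\label{ds}
\partial_s\Gamma=-z[P,\Gamma]-Q\Gamma .
\end{equation}
The coefficient of $z^{-1}$ gives $r_\pm'=-q_\pm^2$ and $(\Gamma_1)_{00}'=2q_+q_-$.

Write $\Gamma P\Gamma^{-1}=P+Qz^{-1}+P_2z^{-2}+\dots$. This matrix is idempotent, so $PP_2+P_2P+Q^2=P_2$. Also \eqref{ds} gives $[P,P_2]=-Q'$. These two relations determine $P_2$. Again by Liouville's theorem,
\[
\partial_z\Psi\,\Psi^{-1}=(z^2-s)P+zQ+P_2-2z\vartheta-2[\Gamma_1,\vartheta],
\]
which is the matrix $A(z)$ of \eqref{Alax}. At $z=0$ the compatibility condition reads $\partial_sA(0)+P=[A(0),Q]$. Its $(\pm,0)$ entries are the two differential equations in \eqref{sys}.

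\emph{The limit $s\to+\infty$.} Changing $c$ only continues $\Gamma$ analytically, so we may take $c=\sqrt s$. The $L^1$ norm of $\N$ on $\gamma_R\cup\gamma_L$ is then at most $\exp(-\frac23s^{3/2}+\mathcal O(s))$. In the series \eqref{series} no two consecutive variables lie on $i\R$. So the series converges for large $s$, and
\begin{equation}\label{lim}
\Gamma(z)\longrightarrow\1+E_{-+}\int_{i\R}\frac{\e^{2tw^2}}{w-z}\,[dw].
\end{equation}
The convergence holds also for $\Gamma_1$ and, after displacing the line, for the boundary values at $0$. In particular $r_+\to0$, $r_-\to-(8\pi t)^{-1/2}$ and $(\Gamma_1)_{00}\to0$.

The terms with exactly one variable on $\gamma_R\cup\gamma_L$ contribute $\Ai_+(s)$ to $q_+$, and
\[
\Ai_-(s)-\int_0^\infty\frac{\e^{-x^2/8t}}{\sqrt{8\pi t}}\Ai_+(s+x)\,dx
\]
to $q_-$. All other terms have at least three such variables, and their sum is at most $\exp(-2s^{3/2}+\mathcal O(s))$. Since $\Ai_+=o(\Ai_-)$, this proves \eqref{bc}. By \eqref{dlog}, $\partial_s\ln F_\Ai=-(\Gamma_1)_{00}$. Since $F_\Ai\to1$, we get $F_\Ai=\mathcal E^2$.

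For uniqueness put $f_\pm=\e^{\pm(ts+2t^3/3)}q_\pm$. The system becomes $f_\pm''-(s+t^2)f_\pm=g_\pm[f]$. On bounded sets for the norm $\sup_{s\ge s_0}|f_\pm(s)|/\Ai(s+t^2)$, the quantity $g_\pm[f](s)/\Ai(s+t^2)$ and its Lipschitz constant are $\mathcal O(\e^{-2ts})$. The product $\Ai\cdot{\rm Bi}$ is bounded on $\R_+$. Variation of constants from $+\infty$ is therefore a contraction for large $s_0$, and uniqueness follows. This proves {\bf [1]}.

\emph{The square root.} Let $y$ be row $+$ of $\Gamma^{-1}(0)$. Let $h(z)$ be the entire continuation of row $-$ of $\Gamma^{-1}(z)$ from the right of $\gamma_R$. It is $e_-$ times a row of $\Psi^{-1}$, so it satisfies the differential equation in \eqref{h}. Between $i\R$ and $\gamma_R$ it equals row $-$ plus $e_-$ times row $0$. Hence \eqref{lim} gives
\[
y\to(0,0,1),\qquad h(0)\to\big(1,1,\tfrac12\big),\qquad s\to+\infty .
\]
By \eqref{ds}, both $y$ and $h(0)$ solve $\varrho'=\varrho Q$. As $Q$ is integrable at $+\infty$, they are determined by these limits.

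If $(u,v)^t$ solves the linear system in \eqref{Y}, differentiation shows that $\varrho=(-2uv,2v^2,u^2)$ solves $\varrho'=\varrho Q$. Comparing limits, the first column of $Y$ produces $y$ and the second produces $2h(0)$. This gives the initial value in \eqref{h}, and
\[
y=\big(-2Y_{11}Y_{21},\ 2Y_{21}^2,\ Y_{11}^2\big).
\]
Theorem \ref{main}{\bf [1]} now reads $F_\infty^2=\mathcal E^2Y_{11}^2$. Both $F_\infty$ and $\mathcal EY_{11}$ are analytic in $s$ and tend to $1$, so they are equal.

\emph{The boundary parameter.} Let $\varpi>c>0$ and $Y_{11}(s)\ne0$. In Theorem \ref{main}{\bf [2]}, $D_-=\varpi-z$ vanishes at $\varpi$ and $D_+=1/(z+\varpi)$ vanishes at $\infty$. So $S$ is $2\times2$, and $\Pf S^\circ=1$ in this order. From \eqref{hat},
\[
\wh\Gamma^{-1}(\varpi)_{-,j}=h_j-h_+X_j\quad(j=0,-),\qquad \wh\Gamma^{-1}(z)_{+,0}=-X_0z^{-1}+\mathcal O(z^{-2}),
\]
where $h=h(\varpi)$, $X_0=-2Y_{21}/Y_{11}$ and $X_-=\frac12X_0^2$. Theorem \ref{thPf}{\bf [2]} gives
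\[
\frac{F_\varpi}{F_\infty}=(h_--h_+X_-)-\tfrac12X_0(h_0-h_+X_0)=h_-+\frac{Y_{21}}{Y_{11}}h_0 .
\]
This is \eqref{cross}. It extends to all $s$ by continuity, and to all $\varpi$ because both sides are entire in $\varpi$. At $\varpi=0$ its right side is $\mathcal E\,Y_{22}\det Y=\mathcal E\,Y_{22}$. \QED

\begin{remark}
Setting formally $t=0$ and $q_+=2q_-=q$ turns \eqref{sys} into Painlev\'e II. With $q$ the Hastings--McLeod solution and $U=\int_s^\infty q\,dx$, one gets $\mathcal E^2=F_{GUE}$, $Y_{22}=\e^{-U/2}$ and $Y_{11}=\cosh(U/2)$. These are the GOE and GSE formulas of \cite{TW96}. This is only a consistency check: our theorems assume $t>0$, and we do not prove the limit $t\to0$ of $q_\pm$.
\end{remark}

\appendix
\section{Admissible jumps and Fredholm determinants}\label{A}

We adapt the theory of integrable kernels \cite{IIKS} to \eqref{tau}. Let $\omega(z)=(1+|z|)^{-n}$ with $n$ large. Multiplication by $\N$ is bounded from $\omega^{-1}L^2(\Sigma)$ to $\omega L^2(\Sigma)$. The operator $\CC$ is of trace class in the opposite direction. Indeed, if a contour $\Sigma'$ separates the components containing $w$ and $z$, then
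\[
\frac1{z-w}=\pm\int_{\Sigma'}\frac{[dx]}{(z-x)(x-w)},
\]
which factors each block of $\CC$ into two Hilbert--Schmidt operators. So $\tau[M]$ is well defined.

Assume $\tau[M]\ne0$, and put $\mathcal R:=(\Id-\N\CC)^{-1}\N$ and $v_\eta(w):=\1/(\eta-w)$. Then
\[
\Gamma(\eta)=\1+\int_\Sigma(\mathcal Rv_\eta)(w)\,[dw]
\]
solves \eqref{RHP}. This is the usual equation $\Gamma(\eta)=\1+\int_\Sigma\Gamma_-\N(w)(\eta-w)^{-1}[dw]$. The singular integral of a component on itself drops out, since $\N(w)\N(z)=0$ there. Analyticity and decay of $\N$ give a full asymptotic expansion at infinity. Uniqueness follows from $\det M=1$ and Liouville's theorem. We need the identity
\begin{equation}\label{res}
\mathcal G(\zeta,\eta)=\frac{\1}{\eta-\zeta}+\int_\Sigma\frac{(\mathcal Rv_\eta)(w)}{w-\zeta}\,[dw].
\end{equation}
Both sides are meromorphic in a scalar factor multiplying $\N$, so we may assume $\N$ small. Then
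\begin{equation}\label{series}
\Gamma(\eta)=\1+\sum_{m\ge1}\int\frac{\N(w_1)\cdots\N(w_m)}{(w_2-w_1)\cdots(w_m-w_{m-1})(\eta-w_m)}\prod_l[dw_l],
\end{equation}
with consecutive variables on different components. The integral in \eqref{res} is the same sum with the further denominator $w_1-\zeta$. Its $m+1$ denominators add up to $\eta-\zeta$. Hence $\eta-\zeta$ times the right side of \eqref{res} factors as $\Gamma^\sharp(\zeta)\Gamma(\eta)$, for a matrix $\Gamma^\sharp$ independent of $\eta$. Letting $\eta\to\zeta$ shows that $\Gamma^\sharp=\Gamma^{-1}$.

Finally, translating all endpoints in Problem \ref{prob} by $s$ gives $\partial_s\N=[zE_{00},\N]$. The commutator $[\CC,zE_{00}]$ has the constant kernel $E_{00}$ between different components. Differentiating $\ln\tau=-\sum_m\frac1m\tr(\N\CC)^m$ and comparing with \eqref{series}, we recover in our conventions the known formula (cf. \cite[Thm.~3.1]{BC})
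\begin{equation}\label{dlog}
\partial_s\ln\tau[M]=-(\Gamma_1)_{00}.
\end{equation}

\section{Proofs of Theorems \ref{thdet} and \ref{thPf}}\label{B}

\subsection{The characteristic determinant}

\begin{lemma}\label{Cauchy}
Let $D_\alpha$ have jets $\lambda_i$ at its zeroes and $\lambda'_j$ at its poles. Put
\[
u_i(z):=(\lambda_i)_\zeta\frac1{z-\zeta},\qquad v_j(w):=(\lambda_j')_\eta\frac1{\eta-w},\qquad g_{ij}:=\lambda_i(v_j).
\]
Then $g$ is invertible and
\begin{equation}\label{Schur}
\frac{D_\alpha(w)}{D_\alpha(z)}\,\frac1{z-w}=\frac1{z-w}-\sum_{i,j}v_j(w)\,(g^{-1})_{ji}\,u_i(z).
\end{equation}
\end{lemma}
{\bf Proof.} Write $D_\alpha=\pi_1/\pi_2$ in lowest terms, and let $d=\max(\deg\pi_1,\deg\pi_2)$. By partial fractions, the $v_j$ form a basis of $V=\{\pi/\pi_2:\deg\pi<d\}$. If all $\lambda_i$ annihilate $\pi/\pi_2\in V$, then $\pi_1$ divides $\pi$ and $\deg\pi<\deg\pi_1$, so $\pi=0$. Hence $g$ is invertible.

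As functions of $w$, both sides of \eqref{Schur} belong to $(z-w)^{-1}+V$, and both are annihilated by all $\lambda_i$. So they are equal. \QED

\noindent{\bf Proof of Theorem \ref{thdet}.} The matrix $G^\circ$ is the direct sum over $\alpha$ of the matrices $g$, so it is invertible.

By cyclicity of traces, $\tau[D^{-1}MD]$ is obtained from \eqref{tau} by replacing the kernel $1/(z-w)$ of $\CC$ with $D(w)D^{-1}(z)/(z-w)$. By Lemma \ref{Cauchy} this subtracts the kernel $\mathcal V(w)(G^\circ)^{-1}\mathcal U(z)$, restricted to $w,z$ on different components. Here $\mathcal V$ has columns $v_j{\bf e}_\alpha$ and $\mathcal U$ has rows $u_i{\bf e}_\alpha^t$.

The restriction can be dropped. The subtracted kernel is a diagonal matrix $Z(w,z)$. For $w,z$ on one component, admissibility gives $\N(w)Z(w,z)\N(z)=0$ and $\tr\N(w)Z(w,w)=0$, so no trace of a power changes. We are left with a perturbation of finite rank, and
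\[
\frac{\tau[D^{-1}MD]}{\tau[M]}=\det\Big(\1+(G^\circ)^{-1}\int_\Sigma\mathcal U(z)\,(\mathcal R\mathcal V)(z)\,[dz]\Big).
\]
By \eqref{res} the integral equals $G-G^\circ$. The jets at infinity may be taken under the integral because $\N$ decays faster than any power. \QED

\subsection{The characteristic Pfaffian}

{\bf Proof of Theorem \ref{thPf}.} {\bf [1]} The map $z\mapsto-z$ exchanges the two sides of $\Sigma$. By \eqref{sym},
\[
\Gamma_+(z)\Theta(z)\Gamma_-(-z)^t=\Gamma_-(z)\Theta(z)M(-z)^t\Gamma_-(-z)^t=\Gamma_-(z)\Theta(z)\Gamma_+(-z)^t .
\]
So $\Gamma(z)\Theta(z)\Gamma(-z)^t$ is entire. At infinity it equals $\Theta_\Gamma(z)+\mathcal O(z^{-1})$, and Liouville's theorem applies.

{\bf [2]} Let $\alpha,\beta\ne0$. Part {\bf [1]} gives $\Gamma(-\eta)\Theta(-\eta)=\Theta_\Gamma(-\eta)\Gamma^{-1}(\eta)^t$, whence
\[
\Omega_\beta\,\mathcal G_{\alpha\bar\beta}(\zeta,-\eta)=\frac{\big(\Gamma^{-1}(\zeta)\Gamma(-\eta)\Theta(-\eta)\big)_{\alpha\beta}}{\zeta+\eta}
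=\frac{\big(\Gamma^{-1}(\zeta)\Theta_\Gamma(-\eta)\Gamma^{-1}(\eta)^t\big)_{\alpha\beta}}{\zeta+\eta}.
\]
Now $\Theta_\Gamma(\frac{\zeta-\eta}2)=\Theta_\Gamma(-\eta)+\frac{\zeta+\eta}2E_{00}$. This proves $S=G'+\frac12pp^t$, and shows that the two functionals in Definition \ref{defS} commute. Skew--symmetry then follows from $\Theta_\Gamma(-z)^t=-\Theta_\Gamma(z)$. The size is even because $D_\alpha$ and $D_{\bar\alpha}$ have the same degree.

{\bf [3]} The poles of $D_{\bar\beta}$ are the opposites of the zeroes of $D_\beta$, with the same orders. So $G'$ is obtained from $G$ by permuting the columns and multiplying them by nonzero constants independent of $\Gamma$. By {\bf [2]} and \eqref{rankone},
\[
\det G'=\det\big(S-\tfrac12pp^t\big)=(\Pf S)^2 .
\]
The same holds for $\Gamma=\1$. Hence $\det G/\det G^\circ=(\Pf S/\Pf S^\circ)^2$, and Theorem \ref{thdet} completes the proof. \QED

\end{document}
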